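\documentclass[letter,twocolumn]{jpsj3}
\usepackage{txfonts}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}

\title{Critical intercomponent coupling for Onsager vortex formation in two-component Bose--Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{We analytically study quantized vortices in two-dimensional miscible two-component Bose--Einstein condensates confined in a circular box.
Simulations indicate that a strong intercomponent coupling $g_{12}$ suppresses the dipole of Onsager vortices, but the threshold has only been estimated.
Within the compressible mean-field theory, we determine all the stationary subsonic states of maximum entropy at low energy, and obtain the critical coupling in closed form, $g^{\rm c}_{12}/g\simeq3.14(N_v\xi/R_0)^2-1$.
Here, $g$ is the intracomponent coupling, $N_v$ is the vortex number per component, $\xi$ is the coherence length, and $R_0$ is the box radius.
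Below the threshold, the dipoles of the two components lock to a common axis.
Above it, both dipole moments vanish exactly, the components counter-rotate, and their like-sign vortices separate into a core and a rim.
A separation irrespective of the sign does not occur in these states for any miscible repulsive coupling.
}

\begin{document}
\maketitle

Two-dimensional (2D) turbulence tends to organize itself on the largest available scale.
Onsager explained this by the statistical mechanics of point vortices \cite{Onsager49}.
In a bounded container the temperature can be negative, and vortices of equal sign then gather into the clusters now called Onsager vortices.
Joyce and Montgomery developed this argument into a mean-field theory, in which the large-scale flow maximizes the entropy of the vortex distribution \cite{Joyce73}.

Atomic Bose--Einstein condensates (BECs) allow this picture to be tested vortex by vortex.
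A pair of oppositely signed clusters has been found in simulations of the Gross--Pitaevskii (GP) equation \cite{Simula14,Groszek16} and in experiments \cite{Gauthier19,Johnstone19}.
Its order parameter is the dipole moment $d=|\sum_j s_j\kappa{\bm r}_j|$, where ${\bm r}_j$ and $s_j=\pm1$ are the position and sign of a vortex and $\kappa=h/m$.
Yu {\it et al.} derived the onset of this dipole for an incompressible fluid in a disk \cite{Yu16}.
An axisymmetric branch, with one sign at the center and the other at the rim, appears at the same temperature \cite{Chavanis96,Xiong23}.
However, it carries angular momentum, so that a single nonrotating condensate cannot reach it.

Much less is known for two components.
Han and Tsubota simulated a miscible mixture with intracomponent coupling $g$ and intercomponent coupling $g_{12}=\gamma g$ \cite{Han18}.
They found Onsager vortices at $\gamma=0.1$.
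At $\gamma=0.7$, the vortices of the two components occupied different regions and the Onsager vortices were suppressed.
They attributed this to the pair repulsion between vortices of different components, which is proportional to $\gamma/(1-\gamma^2)$ \cite{Eto11}.
Their later simulations placed the change between $\gamma=0.5$ and $0.6$, and they estimated the threshold as $0.618$ by setting this factor to unity \cite{Han19}.
To our knowledge, no threshold has been derived from a theory of the vortex gas.

Here, we derive such a threshold and identify the equilibrium on each side of it for the whole range $0<\gamma<1$.
We build on the bifurcation analysis of Ref.~\citen{Yu16} and on the statistical theory of a compressible fluid layer by Chavanis and Sommeria \cite{Chavanis02}.
The new ingredients are an inequality that reduces the two components to one, and an exact treatment of the competition between the two branches at finite compressibility.


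We consider the GP equations
\begin{equation}
\imath\hbar\partial_t\Psi_i=\Bigl[-\frac{\hbar^2}{2m}\nabla^2+\sum_{j=1,2}g_{ij}|\Psi_j|^2\Bigr]\Psi_i
\label{eq:GP}
\end{equation}
with $g_{11}=g_{22}=g$, inside a hard circular wall of radius $R_0$.
Each component has mean density $\bar n$ and contains $N_v/2$ vortices of each sign.
We put $\xi=\hbar/\sqrt{2mg\bar n}$ and take $N_v\to\infty$ at fixed $N_v\xi/R_0$.
The quantum pressure, the self-energy of the vortices, and their pair repulsion are then smaller than the energy of the collective flow by factors of order $N_v^{-2}$, $N_v^{-1}\ln N_v$, and $N_v^{-2}\ln^2N_v$, respectively.

We measure lengths in units of $R_0$ and velocities in units of $v_0=2N_v\hbar/(mR_0)$.
The average over the unit disk is $\av{\cdot}$, and we write $\|u\|^2=\av{u^2}$ and $\Var u=\av{u^2}-\av{u}^2$.
The coarse-grained densities of atoms, $n_i$, and of vortices of either sign, $\rho_i^\pm$, are normalized to unit average.
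The hydrodynamic form of Eq.~(\ref{eq:GP}) is
\begin{equation}
\begin{split}
&\partial_tn_i+\nabla\cdot(n_i{\bm v}_i)=0,\quad
\partial_t\rho_i^\pm+\nabla\cdot(\rho_i^\pm{\bm v}_i)=0,\\
&\partial_t{\bm v}_i+({\bm v}_i\cdot\nabla){\bm v}_i=-\nabla\mu_i,\\
&\omega_i\equiv(\nabla\times{\bm v}_i)_z=(\rho_i^+-\rho_i^-)/2,
\end{split}
\label{eq:hydro}
\end{equation}
with no flow through the wall.
Here, $\mu_{1,2}=(n_{1,2}+\gamma n_{2,1})/M^2$ and
\begin{equation}
M^2=\frac{mv_0^2}{g\bar n}=8\Bigl(\frac{N_v\xi}{R_0}\Bigr)^2 .
\end{equation}
With $\sigma_i=n_i-1$, the conserved energy is
\begin{equation}
E=\sum_i\frac{\av{n_iv_i^2}}{2}+U,\quad
U=\frac{\av{\sigma_1^2+\sigma_2^2+2\gamma\sigma_1\sigma_2}}{2M^2}.
\end{equation}
The angular momenta $L_i=\av{n_i({\bm r}\times{\bm v}_i)_z}$ obey
\begin{equation}
\frac{dL_1}{dt}=-\frac{dL_2}{dt}=-\frac{\gamma M^2}{1-\gamma^2}\av{\mu_1\partial_\theta\mu_2},
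\label{eq:torque}
\end{equation}
where $(r,\theta)$ are polar coordinates.
Hence, only $L=L_1+L_2$ is conserved when $\gamma\neq0$.
The vortices are carried by a flow that preserves $n_id^2r$, so their entropy is \cite{Chavanis02}
\begin{equation}
S=S_1+S_2,\quad S_i=-\frac12\sum_\pm\Bigl\langle\rho_i^\pm\ln\frac{\rho_i^\pm}{n_i}\Bigr\rangle .
\end{equation}

We call a state admissible if it is a continuously differentiable, time-independent solution of Eq.~(\ref{eq:hydro}) with $1/2\le n_i\le2$ and $|n_i{\bm v}_i|\le\delta$.
The small constant $\delta$ does not depend on the energy.
These conditions exclude sound waves and supercritical counterflow \cite{Takeuchi10}.
An equilibrium is an admissible state that has the largest $S$ among those with $E=2e$ and $L=0$.
Equation~(\ref{eq:hydro}) and this maximum-entropy principle are our physical assumptions, and the result below is proved from them.


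Let $k=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$, and define
\begin{equation}
q=\frac{2}{k^2J_0(k)^4}\int_0^kJ_1(s)^4s\,ds\simeq1.552,
\end{equation}
\begin{equation}
\gamma_{\rm c}=\frac{8(15-8q)}{k^2(2-q)}\Bigl(\frac{N_v\xi}{R_0}\Bigr)^2-1
\simeq3.14\Bigl(\frac{N_v\xi}{R_0}\Bigr)^2-1 .
\label{eq:gc}
\end{equation}
Our result is as follows.
Fix $M>0$ and $0<\gamma<1$ with $\gamma\ne\gamma_{\rm c}$.
For every sufficiently small $\delta$ there is $e_0>0$ such that equilibria exist for $0<e<e_0$ and are classified by two conditions.

(i) If $\gamma<\gamma_{\rm c}$, both components form dipoles, with ${\bm v}_2=\pm{\bm v}_1$ and
\begin{equation}
d_1=d_2=2\kappa N_vR_0\sqrt e\,[1+O(e)].
\label{eq:dip}
\end{equation}
The equilibrium is unique up to the choice of the sign and a common rotation.

(ii) If $\gamma>\gamma_{\rm c}$, both components are exactly axisymmetric, with ${\bm v}_2=-{\bm v}_1$, $d_1=d_2=0$, and
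\begin{equation}
\omega_1=-\omega_2=\pm k\sqrt{2e}\,\frac{J_0(kr)}{|J_0(k)|}+O(e^{3/2}).
\label{eq:mono}
\end{equation}
There are exactly two equilibria, one for each sign.

Under both conditions, $n_1=n_2$ and $\rho_1^++\rho_1^-=\rho_2^++\rho_2^-$ at every point.


We first solve a variational problem for one component, omitting the index $i$, and then extend it to two.
In an admissible state, $n{\bm v}=\nabla\psi\times\hat{\bm z}$ with $\psi=0$ at the wall.
Thus, $|\nabla\psi|\le\delta$, $|\psi|\le\delta$, $\omega=-\nabla\cdot(\nabla\psi/n)$, and $L=2\av{\psi}$.
Let $\beta=k^2+\tau$ with small $\tau$; the inverse temperature will be $-\beta$.
We introduce the Boltzmann distributions
\begin{equation}
\bar\rho^\pm=ne^{\pm\beta\psi}/Z^\pm,\quad Z^\pm=\av{ne^{\pm\beta\psi}},
\end{equation}
their vorticity $\bar\omega=(\bar\rho^+-\bar\rho^-)/2$, and
\begin{equation}
\begin{split}
F(\psi,n)&=\frac{\ln(Z^+Z^-)}{2\beta}-\Bigl\langle\frac{|\nabla\psi|^2}{2n}\Bigr\rangle,\\
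D&=\frac12\sum_\pm\Bigl\langle\rho^\pm\ln\frac{\rho^\pm}{\bar\rho^\pm}\Bigr\rangle .
\end{split}
\end{equation}
Here, $D\ge0$, with equality only for $\rho^\pm=\bar\rho^\pm$.
Since $\av{\psi\omega}=\av{nv^2}$, substitution gives the identity
\begin{equation}
\av{nv^2}/2+S/\beta=F(\psi,n)-D/\beta .
\label{eq:Gibbs}
\end{equation}
The functional derivative of $F$ with respect to $n$ is $|\nabla\psi|^2/(2n^2)+b(\psi)$, where
\begin{equation}
b(\psi)=\frac1{2\beta}\Bigl(\frac{e^{\beta\psi}}{Z^+}+\frac{e^{-\beta\psi}}{Z^-}\Bigr),\quad nb'(\psi)=\bar\omega .
\end{equation}

We put $a=M^2/(1+\gamma)$ and define $\hat n[\psi]$ as the solution $n=1+\sigma$, close to unity, of
\begin{equation}
\frac{\sigma}{a}+\frac{|\nabla\psi|^2}{2n^2}+b(\psi)={\rm const.},\quad\av{\sigma}=0 .
\label{eq:n}
\end{equation}
For small $\sup|\nabla\psi|$, the implicit function theorem gives a unique such solution, analytic in $(\psi,\beta)$ and even in $\psi$.
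With $\tilde\psi=\psi-\av{\psi}$, it is
\begin{equation}
\begin{split}
\hat n&=1-a(P-\av{P})+O(\psi^4),\\
P&=(|\nabla\psi|^2+\beta\tilde\psi^2)/2 .
\end{split}
\label{eq:nexp}
\end{equation}
Equation~(\ref{eq:n}) makes $F+\|\sigma\|^2/(2a)$ stationary with respect to $n$.
We therefore maximize
\begin{equation}
\varphi(\psi)=F(\psi,\hat n[\psi])+\|\hat n[\psi]-1\|^2/(2a)
\end{equation}
over $|\nabla\psi|\le\delta$.
Eliminating the density in this way is in the spirit of the minmax principle for balanced shallow-water flows \cite{Nageswaran10}.
The critical points of $\varphi$ satisfy Eq.~(\ref{eq:n}) and
\begin{equation}
\nabla\cdot(\nabla\psi/n)+nb'(\psi)=0 .
\label{eq:psi}
\end{equation}
The cumulant expansion of $\ln Z^\pm$ yields
\begin{equation}
\begin{split}
\varphi={}&\frac{\beta\av{\tilde\psi^2}-\av{|\nabla\psi|^2}}{2}
+\frac{\beta^3}{24}\bigl(\av{\tilde\psi^4}-3\av{\tilde\psi^2}^2\bigr)\\
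&-\frac a2\Var P+O(\psi^6).
\end{split}
\label{eq:phiexp}
\end{equation}

The quadratic part leads to the eigenvalue problem $-\nabla^2\chi=\beta\tilde\chi$ with $\chi=0$ at the wall.
Its eigenvalues are the squared positive zeros of $J_l$ for angular orders $l\ge1$, and those of $J_1$ for axisymmetric modes.
The lowest eigenvalue $k^2$ has three modes,
\begin{equation}
\begin{split}
\chi_0&=[J_0(kr)-J_0(k)]/|J_0(k)|,\\
\chi_1+\imath\chi_2&=\sqrt2J_1(kr)e^{\imath\theta}/|J_0(k)|,
\end{split}
\end{equation}
with $\Var\chi_j=1$ and $\av{\chi_0}=1$.
The next eigenvalue is $k_2^2$, where $k_2=5.1356\ldots$ is the first positive zero of $J_2$.
We write $\psi=\zeta+\eta$ with $\zeta=\sum_j\alpha_j\chi_j$ and $\av{\nabla\eta\cdot\nabla\chi_j}=0$, and set
\begin{equation}
A=\alpha_0^2,\quad B=\alpha_1^2+\alpha_2^2,\quad Y=A+B\le\delta^2/k^2 .
\end{equation}

The part $\eta$ can be eliminated without approximation.
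Wherever $|\nabla\psi|=O(\delta)$, the second variation of $\varphi$ in a direction $\chi$ is
\begin{equation}
\beta\Var\chi-[1+O(\delta)]\av{|\nabla\chi|^2}.
\end{equation}
Indeed, $\hat n$ and $\bar\rho^\pm$ differ uniformly from unity by $O(\delta)$, and the variation of $\hat n$ has norm $O(\delta)\|\nabla\chi\|$ by Eq.~(\ref{eq:n}).
Since $\av{|\nabla\eta|^2}\ge k_2^2\Var\eta$, the functional $\varphi$ is strictly concave in $\eta$.
The implicit function theorem in the H\"older space $C^{2,1/2}$ gives an analytic function $\eta(\zeta,\tau)=O(Y^{3/2})$ at which $\varphi$ is stationary with respect to $\eta$.
Consequently,
\begin{equation}
\varphi(\zeta+\eta)\le f\equiv\varphi(\zeta+\eta(\zeta,\tau)),
\end{equation}
with equality only for $\eta=\eta(\zeta,\tau)$.
The critical points of $f$ with respect to the $\alpha_j$ are critical points of $\varphi$.
By uniqueness, $\eta(\zeta,\tau)$ respects rotations, reflections, and $\psi\to-\psi$, so that $f$ is a convergent power series in $A$, $B$, and $\tau$.

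Its quartic terms can all be expressed through $q$.
We write $\{G\}=2\int_0^kG(s)s\,ds/[k^2J_0(k)^4]$, $p=J_1'(s)$, and $w=J_1(s)/s$.
Then, $J_0=p+w$, $sw'=p-w$, $sp'=w-p-s^2w$, and $\{J_1^2pw\}=0$.
Integrating the derivatives of $s^2(J_0^2+J_1^2)^2$, $sJ_0^3J_1$, and $sJ_0J_1^3$ from $0$ to $k$ gives
\begin{equation}
\begin{split}
&\{J_0^4\}=3\{J_0^2J_1^2\}=q+1,\\
&\{J_1^2w^2\}=\tfrac12,\quad3\{J_1^2p^2\}=q-\tfrac12 .
\end{split}
\end{equation}
The derivatives of $s^2w^4$, $s^2pw^3$, $s^2p^2w^2$, and $s^2p^3w$ give, respectively,
\begin{equation}
\begin{split}
&\{w^4-2pw^3\}=0,\\
&\{w^4-2pw^3+3p^2w^2\}=\tfrac12,\\
&\{p^3w-p^2w^2+pw^3\}=0,\\
&\{p^4-2p^3w+3p^2w^2\}=q-\tfrac12 .
\end{split}
\end{equation}
Hence, $\{p^2w^2\}=1/6$ and $\{p^4+w^4\}=q-2/3$.
Averaging over $\theta$, we obtain
\begin{equation}
\begin{split}
\av{\tilde\zeta^4}&=\{J_0^4\}A^2+6\{J_0^2J_1^2\}AB+\tfrac32qB^2\\
&=(q+1)Y^2-(1-q/2)B^2,\\
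k^{-4}\av{|\nabla\zeta|^4}&=qA^2+\{6J_1^2p^2+2J_1^2w^2\}AB\\
&\quad+\{\tfrac32(p^4+w^4)+p^2w^2\}B^2\\
&=qY^2+(q/2-5/6)B^2 .
\end{split}
\end{equation}
Integration by parts gives $3\av{\tilde\zeta^2|\nabla\zeta|^2}=k^2\av{\tilde\zeta^4}$, because $\tilde\zeta$ is constant at the wall and $\av{\nabla^2\zeta}=0$.
For $\psi=\zeta$ and $\beta=k^2$, we therefore have
\begin{equation}
\begin{split}
\av{\tilde\zeta^4}-3\av{\tilde\zeta^2}^2&=-(2-q)(Y^2+B^2/2),\\
\Var P&=\frac{k^4}{24}\bigl[2(8q-7)Y^2-(15-8q)B^2\bigr].
\end{split}
\label{eq:quartic}
\end{equation}
Equation~(\ref{eq:phiexp}) now becomes
\begin{equation}
f=\tfrac12\tau Y-c_1Y^2-c_2B^2+O(Y^3+|\tau|Y^2),
\label{eq:f}
\end{equation}
\begin{equation}
\begin{split}
c_1&=\frac{k^4}{24}\bigl[k^2(2-q)+a(8q-7)\bigr],\\
c_2&=\frac{k^4}{48}\bigl[k^2(2-q)-a(15-8q)\bigr].
\end{split}
\end{equation}

The signs of these coefficients require only a rough bound on $q$.
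This number is the mean of $J_1^2/J_0(k)^2$ over $[0,k]$ with the weight $sJ_1^2$, whose primitive is $s^2(J_1^2-J_0J_2)/2$.
Divide the interval at the first zero of $J_0$ and at $s=3$.
From tabulated values, the three parts carry at most $0.655$, $0.258$, and $0.088$ of the weight, and $J_1^2$ on them is at most $0.339$, $0.270$, and $0.115$.
With $J_0(k)^2>0.1622$, this gives $q<1.87<15/8$; the value $1.552$ follows from the trapezoidal rule with the same tables.
The cumulant in Eq.~(\ref{eq:quartic}) is thus negative, while $\Var P\ge0$.
It follows that $c_1>0$ and $c_1+c_2>0$.
Moreover, $c_2$ has the sign of $\gamma-\gamma_{\rm c}$, with $\gamma_{\rm c}$ given by Eq.~(\ref{eq:gc}).

We now maximize $f$ on the triangle $0\le B\le Y\le\delta^2/k^2$ for small $\tau>0$.
On each of the edges $B=0$ and $B=Y$, the function $f$ is strictly concave and has its maximum at
\begin{equation}
Y=\frac{\tau}{4c}+O(\tau^2),\quad f=\frac{\tau^2}{16c}+O(\tau^3).
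\label{eq:edge}
\end{equation}
Here, $c=c_1$ for the axisymmetric branch $B=0$, and $c=c_1+c_2$ for the dipole branch $B=Y$.
Both are critical points of $\varphi$, since $f$ is even in every $\alpha_j$.

If $c_2<0$, then $f$ is strictly convex in $B$ at fixed $Y$, and its maximum lies on one of these edges.
By Eq.~(\ref{eq:edge}), it lies on the dipole branch.
The maximizers of $\varphi$ are thus the rotations of a single function, which is odd in $x$ and even in $y$.

If $c_2>0$, Eq.~(\ref{eq:f}) alone does not suffice, because a term $YB\tau$ or $Y^2B$ could produce a small nonzero $B$.
This is prevented by an exact zero mode, of the type familiar from overdetermined boundary value problems \cite{Berenstein80}.
Let $(\psi_*,n_*)$ be the axisymmetric solution, which is smooth by elliptic regularity.
Neutrality, $\av{\bar\omega}=0$, and Eq.~(\ref{eq:psi}) give $\psi_*'(1)=0$.
At fixed $Z^\pm$, the local equations (\ref{eq:n}) and (\ref{eq:psi}) are translation invariant, so $(\partial_x\psi_*,\partial_xn_*)$ solves their linearization.
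This perturbation is proportional to $\cos\theta$ and leaves $Z^\pm$ and $\av{n}$ unchanged to first order.
It also satisfies the boundary condition, since $\partial_x\psi_*=\psi_*'(r)\cos\theta$.
It is therefore a null vector of the second variation of $\varphi$.
Its projection on the three modes is a multiple of $\chi_1$, and it is nonzero because the second variation is definite in $\eta$.
Eliminating $\eta$ preserves this null direction, so that $\partial^2f/\partial\alpha_1^2=0$.
Consequently, both $\partial f/\partial A$ and $\partial f/\partial B$ vanish at the axisymmetric solution.
For $c_2>0$, the function $f$ is strictly concave in $(Y,B)$ on the whole triangle.
This critical point is then its unique maximum, and the maximizers of $\varphi$ are exactly $\pm\psi_*$.

Along either branch, the energy per component is
\begin{equation}
e=\Bigl\langle\frac{|\nabla\psi|^2}{2\hat n}\Bigr\rangle+\frac{\|\hat n-1\|^2}{2a}
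=\frac{k^2Y}{2}+O(Y^2).
\label{eq:e}
\end{equation}
It is continuous in $\tau$, so that every small $e>0$ is reached.
As a check, the dipole branch at $a=0$ has the inverse transition temperature $-k^2/8\simeq-1.835$ and the specific heat $4/(2-q)\simeq8.9$ in the units of Ref.~\citen{Yu16}.
Both agree with the one-component values obtained there.


Next, we turn to two components and take an arbitrary admissible state, which need not be of the Boltzmann form.
Summing Eq.~(\ref{eq:Gibbs}) gives
\begin{equation}
\begin{split}
&E+S/\beta=\Phi(n_1,n_2)-(D_1+D_2)/\beta,\\
&\Phi(n_1,n_2)=F(\psi_1,n_1)+F(\psi_2,n_2)+U,
\end{split}
\label{eq:sum}
\end{equation}
where the $\psi_i$ are held fixed.
For density variations $u_i$ with $\av{u_i}=0$, the second variation of $\Phi$ is
\begin{equation}
\begin{split}
&\frac{\av{u_1^2+u_2^2+2\gamma u_1u_2}}{M^2}-\sum_i\Bigl\langle\frac{|\nabla\psi_i|^2u_i^2}{n_i^3}\Bigr\rangle\\
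&\quad-\frac1{2\beta}\sum_{i,\pm}\frac{\av{u_i(e^{\pm\beta\psi_i}-1)}^2}{(Z_i^\pm)^2}.
\end{split}
\end{equation}
The last two terms are $O(\delta^2)\sum_i\|u_i\|^2$.
For small $\delta$, the whole expression is thus at least $\lambda\sum_i\|u_i\|^2$ throughout $1/2\le n_i\le2$, where $\lambda=(1-\gamma)/(2M^2)$.
This step uses the miscibility $\gamma<1$.

The first derivative of $\Phi$ is $h_i=\mu_i+v_i^2/2+b_i(\psi_i)$, up to a constant.
The stationary Euler equation reads $\nabla(\mu_i+v_i^2/2)=-\omega_i\nabla\psi_i/n_i$, and hence
\begin{equation}
\nabla h_i=(\bar\omega_i-\omega_i)\nabla\psi_i/n_i .
\end{equation}
We use the 2D Sobolev inequality $\Var h\le C\av{|\nabla h|}^2$ and Pinsker's inequality $\av{|\rho-\bar\rho|}^2\le2\av{\rho\ln(\rho/\bar\rho)}$.
They give
\begin{equation}
\Var h_i\le4C\delta^2\av{|\bar\omega_i-\omega_i|}^2\le8C\delta^2D_i .
\label{eq:h}
\end{equation}
Now let $\hat n_i=\hat n[\psi_i]$.
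Convexity and the Cauchy--Schwarz inequality imply
\begin{equation}
\Phi(n_1,n_2)\le\Phi(\hat n_1,\hat n_2)+\sum_i\Bigl[\frac{\Var h_i}{\lambda}-\frac\lambda4\|n_i-\hat n_i\|^2\Bigr].
\label{eq:conv}
\end{equation}
The interaction energy can be rewritten as
\begin{equation}
U=\frac{\|\sigma_1\|^2+\|\sigma_2\|^2}{2a}-\frac{\gamma}{2M^2}\|n_1-n_2\|^2 .
\label{eq:U}
\end{equation}
We choose $\delta$ so that $8C\delta^2/\lambda\le1/(2\beta)$.
Equations~(\ref{eq:sum}) and (\ref{eq:h})--(\ref{eq:U}) then yield
\begin{equation}
\begin{split}
E+\frac S\beta\le{}&\varphi(\psi_1)+\varphi(\psi_2)-\frac{\gamma}{2M^2}\|\hat n_1-\hat n_2\|^2\\
&-\sum_i\Bigl[\frac{D_i}{2\beta}+\frac\lambda4\|n_i-\hat n_i\|^2\Bigr].
\end{split}
\label{eq:key}
\end{equation}
For a given small $e$, we choose $\tau$ so that the maximizer $\psi$ of $\varphi$ has the energy $e$.
Since $\gamma>0$, every admissible state with $E=2e$ obeys
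\begin{equation}
S\le2\beta(\max\varphi-e).
\label{eq:bound}
\end{equation}

This bound is attained.
Take $\psi_1=\psi$, $\psi_2=\pm\psi$, $n_i=\hat n[\psi]$, and $\rho_i^\pm=\bar\rho_i^\pm$.
Equation~(\ref{eq:psi}) is the vorticity relation, the gradient of Eq.~(\ref{eq:n}) is the stationary Euler equation, and $\rho_i^\pm/n_i$ is constant along the streamlines.
The state is therefore admissible for small $e$, and it gives equality in Eq.~(\ref{eq:bound}).
The choice $\psi_2=-\psi$ always has $L=0$.
Conversely, Eq.~(\ref{eq:key}) shows that equality requires each $\psi_i$ to maximize $\varphi$, together with $\rho_i^\pm=\bar\rho_i^\pm$ and $n_1=\hat n_1=\hat n_2=n_2$.

Under condition (i), we have $c_2<0$, and $\psi_1$ and $\psi_2$ are rotations of the same dipole.
For a dipole along the $x$ axis, Eq.~(\ref{eq:nexp}) gives $\hat n=1+ak^2Y\sin^2\theta+O(Y^2)$ at the wall.
This density has a nonzero second harmonic, so $\hat n_1=\hat n_2$ restricts the relative angle to $0$ or $\pi$.
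Thus, $\psi_2=\pm\psi_1$, and both signs are allowed because $L_i=2\av{\psi_i}=0$.
The dipole moment is $d_i=\kappa N_vR_0|\av{\omega_i{\bm r}}|$ with $\omega_i=k^2\tilde\zeta_i+O(Y^{3/2})$.
Using $\int_0^1J_1(kr)r^2dr=|J_0(k)|/k$, we find $|\av{\omega_i{\bm r}}|=k\sqrt{2Y}\,[1+O(Y)]$, which gives Eq.~(\ref{eq:dip}).

Under condition (ii), we have $c_2>0$ and $\psi_i=\pm\psi_*$.
Now, $|L_i|=2\sqrt{2e}/k+O(e^{3/2})$ is nonzero, so $L=0$ forces $\psi_2=-\psi_1$.
This gives Eq.~(\ref{eq:mono}), and axisymmetry gives $d_1=d_2=0$.
Under both conditions, $\rho_i^++\rho_i^-=2\beta n_ib_i(\psi_i)$ is even in $\psi_i$, so it is the same for the two components.
This completes the proof.

The state (ii) has $\rho_1^\pm=\rho_2^\mp$.
For the upper sign in Eq.~(\ref{eq:mono}), the positive vortices of component 1 are enriched in the core $r\lesssim0.63$, and those of component 2 are enriched in the rim.
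The negative vortices are arranged in the opposite way.
This spontaneous counter-rotation is possible because the components exchange angular momentum.
For $\gamma=0$ and $L_1=L_2=0$, the constraint $\av{\psi_i}=0$ removes $\chi_0$ from the problem and leaves only the dipole.

The threshold itself has a simple origin.
From Eqs.~(\ref{eq:edge}), (\ref{eq:e}), and (\ref{eq:bound}), the entropy on the two branches is
\begin{equation}
S=-2k^2e-8ce^2/k^2+O(e^3).
\end{equation}
Without compressibility, the axisymmetric state has the larger entropy.
The response of the density lowers the energy by $a\Var P/2$, which is a disadvantage at negative temperature, and this effect is larger for the axisymmetric state.
Since Eq.~(\ref{eq:key}) locks the two densities together, their stiffness is $g+g_{12}$.
Increasing $g_{12}$ thus removes the disadvantage, and the limit of $d_i/\sqrt e$ for $e\to0$ jumps to zero at $\gamma_{\rm c}$.


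We have determined the low-energy equilibria of the vortex gas in a miscible two-component BEC for every repulsive coupling other than the critical one.
Weak coupling locks the two Onsager dipoles to a common axis.
Strong coupling eliminates the dipole moments completely and separates the like-sign vortices of the two components.
In contrast to the estimate $0.618$ of Ref.~\citen{Han19}, the critical coupling depends on the vortex number and the size of the box.
It lies in the range $0<\gamma_{\rm c}<1$ for $0.56\lesssim N_v\xi/R_0\lesssim0.80$.
For fewer vortices, any repulsive coupling suppresses the equilibrium dipole, while for more vortices the dipole survives throughout the miscible range.

The suppression agrees in trend with the simulations \cite{Han18,Han19}, but we have not made a quantitative comparison, since those runs also involve a quench, sound, and vortex annihilation.
The separation irrespective of the sign that was reported there is excluded for our equilibria.
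It must therefore involve nonstationary motion, finite $N_v$, or energies beyond the range treated here.
We have also not determined the relaxation time.
The torque in Eq.~(\ref{eq:torque}) is small at weak coupling, so a dipole may be long-lived even under condition (ii).
This relaxation, and the continuation of the phase boundary to higher energies, remain to be studied.

\end{document}
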